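\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Pr}{\mathbb P}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\title{The edge-statistics conjecture via second moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Martinsson, Mousset, Noever, and Truji\'c showed that for
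  $1\leq \ell\leq o_k(k^{6/5})$, a random set of $k$ vertices in a large graph
  spans exactly $\ell$ edges with probability at most $1/e+o_k(1)$. We give a
  short, self-contained proof whose only tools are the inequalities of Chebyshev
  and Cauchy--Schwarz. One additional lemma extends it to a proof of the whole
  edge-statistics conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Choose $k$ distinct vertices of a graph $G$ uniformly at random, and let
$X_{G,k}$ count the edges among them. Let $I(n,k,\ell)$ be the largest value of
$\Pr[X_{G,k}=\ell]$ attained by a graph with $n$ vertices. Averaging over induced
subgraphs shows that this quantity does not increase with $n$, and one sets
\[ \ind(k,\ell) := \lim_{n\to\infty} I(n,k,\ell). \]
Alon, Hefetz, Krivelevich, and Tyomkyn~\cite{AHKT} began the study of this
function and proposed the following \emph{edge-statistics conjecture}. They also
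observed that the constant cannot be lowered for $\ell=1$ or $\ell=k-1$.

\begin{conjecture}\label{conj}
  If $0<\ell<\binom k2$, then $\ind(k,\ell)\leq 1/e+o_k(1)$.
\end{conjecture}

The conjecture is now a theorem. Kwan, Sudakov, and Tran~\cite{KST} dealt with
$\min\{\ell,\binom k2-\ell\}\geq Ck$ for a large constant $C$. The remaining
cases were settled independently by Fox and Sauermann~\cite{FS} and by
Martinsson, Mousset, Noever, and Truji\'c~\cite{MMNT}, whose main theorem covers
$1\leq\ell\leq o_k(k^{6/5})$. Our aim is a simpler proof of that theorem, which
we obtain in the following slightly stronger form. Throughout, the constants
implicit in $O(\cdot)$ are absolute.

\begin{thm}\label{thm:main}
  For all $k\geq 3$ and $\ell\geq 1$,
  \[ \ind(k,\ell)\leq \frac1e+O\Big(\frac{(k+\ell)^{3/4}}{k}\Big). \]
  Thus $\ind(k,\ell)\leq 1/e+o_k(1)$ for $1\leq\ell\leq o_k(k^{4/3})$, and in
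  particular for $1\leq\ell\leq o_k(k^{6/5})$.
\end{thm}

The proof occupies Sections~\ref{sec:degree} and~\ref{sec:main}. We keep the
starting point of~\cite{MMNT}: the bound $1/e$ is not hard to prove once the
degree $D$ of a typical vertex within the sample is prescribed. The difficulty is
to show that samples with $\ell$ edges allow essentially only one value of $D$.
In~\cite{MMNT} this takes a two-round exposure with local estimates for the
hypergeometric distribution, followed by a division of the vertices into heavy
and light ones, which are controlled by Chernoff bounds and a variance
computation. We look instead at the number of neighbours that a new random vertex
has in a sample with $\ell$ edges. One second moment shows that this number is
nearly always $D$, and another shows that its mean hardly depends on the sample.
Two independent samples with $\ell$ edges therefore rarely disagree on $D$.

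A weighted form of the first of these computations can also take the place
of~\cite{KST}. This gives all of Conjecture~\ref{conj}, as we show in
Section~\ref{sec:all}. That section is not needed for Theorem~\ref{thm:main}.

\begin{thm}\label{thm:all}
  If $0<\ell<\binom k2$, then $\ind(k,\ell)\leq 1/e+O(k^{-1/4})$.
\end{thm}

Our contribution lies in the proofs, as stronger results are known by now. Jain,
Kwan, Mubayi, and Tran~\cite{JKMT} extended Conjecture~\ref{conj} to hypergraphs,
and Grebennikov and Kwan~\cite{GK} showed that $\ind(k,\ell)<0.33$ for large $k$
and all $2\leq\ell\leq\frac12\binom k2$ other than $k-1$. Both papers rely on
Littlewood--Offord theorems for polynomials, on Poisson-type inequalities
originating with Fox, Kwan, and Sauermann~\cite{FKS}, and on ways of transferring
these to random sets of fixed size. None of this is required here.

Several of our ingredients are borrowed, although we prove them all.
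Proposition~\ref{prop:degree} and its two cases correspond
to~\cite[Claim~3.2]{MMNT}, and Lemma~\ref{lem:flat} recasts the colouring argument
of~\cite[Section~2]{MMNT} as an induction; a related inequality is proved by a
different induction in~\cite{FKS}. Claim~\ref{cl:typical} plays the part
of~\cite[Claim~3.3]{MMNT}. Its proof adapts an argument of Harsha, Klivans, and
Meka~\cite{HKM} (see also~\cite{DRST}) for the average sensitivity of polynomial
threshold functions, which Kim, Maldonado, and Wellens~\cite{KMW} applied to
sparse quadratic polynomials. Pairing each sampled vertex with a substitute is a
device also used in~\cite{AHKT,KST}. Claim~\ref{cl:mean} comes from Hoeffding's
projection of a $U$-statistic~\cite{Hoe}.

\section{The case of a prescribed degree}\label{sec:degree}

Fix $k\geq3$, $\ell\geq1$, and a graph $G$ on a set $V$ of $n$ vertices. Let
$a(x,y)$ be $1$ if $xy$ is an edge and $0$ otherwise. Put $q(x):=\deg_G(x)/n$,
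and let $p$ be the average of $q$, so that two independent uniformly random
vertices are adjacent with probability $p$. For a multiset
$S=\{x_1,\dotsc,x_m\}$ of vertices and a vertex $y$, we write
\[ e(S):=\sum_{i<j}a(x_i,x_j) \qquad\text{and}\qquad e(y,S):=\sum_i a(y,x_i), \]
and we let $S+y$ denote $S$ with one more copy of $y$.

We sample with replacement. Let $v_1,v_2,\dotsc$ be independent uniformly random
vertices, let $A_m$ be the multiset $\{v_1,\dotsc,v_m\}$, and define
\[ A:=A_k,\qquad X:=e(A),\qquad \cE:=\{X=\ell\},\qquad D:=e(v_k,A_{k-1}). \]
Conditioned on $v_1,\dotsc,v_k$ being distinct, $X$ is distributed as $X_{G,k}$.
Hence $\Pr[X_{G,k}=\ell]\leq\Pr[\cE]+\binom k2/n$, and an upper bound on
$\Pr[\cE]$ that holds for all $G$ is also an upper bound on $\ind(k,\ell)$.

The constant $1/e$ comes from the following lemma.

\begin{lemma}\label{lem:flat}
  Let $F$ be a real function on finite multisets of vertices such that
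  \begin{equation}\label{eq:convex}
    0\leq F(S+v)-F(S)\leq F(T+v)-F(T)
    \qquad\text{for all $S\subseteq T$ and $v\in V$.}
  \end{equation}
  If $z>F(\varnothing)$, then $\Pr[F(A_m)=F(A_{m+1})=z]\leq 1/e$ for every
  $m\geq0$.
\end{lemma}

\begin{proof}
  Call this probability $\alpha_m(F)$, and let $\beta_m(F):=\Pr[F(A_m)<z]$. We
  show by induction on $m$, for all such $F$ at once, that
  \[ \alpha_m(F)+t\beta_m(F)\leq e^{t-1}\qquad\text{for all } t\geq0. \]
  The lemma is the case $t=0$. For $m=0$, the inequality reads $t\leq e^{t-1}$,
  which is true.

  For $m\geq1$, let $B:=\{v\in V\colon F(\{v\})<z\}$ and $\gamma:=1-|B|/n$. If
  $v\in B$, then the induction hypothesis applies to $F_v(S):=F(S+v)$. If
  $v_1\notin B$, then \eqref{eq:convex} gives both $F(A_m)\geq z$ and
  $F(\{v_2,\dotsc,v_{m+1}\})<F(A_{m+1})$. In that case $F(A_{m+1})=z$ requires
  $F(\{v_2,\dotsc,v_{m+1}\})<z$, an event that is independent of $v_1$ and has
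  probability $\beta_m(F)$. Conditioning on $v_1$, we get
  \[
    \beta_m(F)=\frac1n\sum_{v\in B}\beta_{m-1}(F_v)
    \qquad\text{and}\qquad
    \alpha_m(F)\leq\gamma\beta_m(F)+\frac1n\sum_{v\in B}\alpha_{m-1}(F_v).
  \]
  Therefore
  \[
    \alpha_m(F)+t\beta_m(F)
    \leq\frac1n\sum_{v\in B}\big(\alpha_{m-1}(F_v)+(t+\gamma)\beta_{m-1}(F_v)\big)
    \leq(1-\gamma)e^{t+\gamma-1}\leq e^{t-1}. \qedhere
  \]
\end{proof}

\begin{proposition}\label{prop:degree}
  For every integer $d\geq0$, we have $\Pr[\cE\text{ and }D=d]\leq 1/e+p$.
\end{proposition}

\begin{proof}
  If $d=0$, the event says that $e(A_{k-1})=e(A_k)=\ell$, and we apply
  Lemma~\ref{lem:flat} to $F(S)=e(S)$. If $d\geq1$, it implies that either
  $v_{k-1}v_k$ is an edge, which has probability $p$, or
  $e(v_k,A_{k-2})=e(v_k,A_{k-1})=d$. For the latter event we condition on $v_k$
  and apply Lemma~\ref{lem:flat} to $F(S)=e(v_k,S)$.
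\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $r:=p+1/k$. We shall prove that every graph $G$ satisfies
\begin{equation}\label{eq:goal}
  \Pr[\cE]\leq 1/e+O(k^{1/2}r^{3/4}).
\end{equation}
Let us first see why this suffices. Each term $a(v_i,v_j)$ of $X$ is independent
of all but at most $2k$ of the terms, and its covariance with any term is at most
$p$. Thus $\Var[X]\leq 2k\mu$, where $\mu:=\E[X]=\binom k2p$. If
$\mu\geq 2\ell+24k$, then Chebyshev's inequality gives
$\Pr[\cE]\leq 2k\mu/(\mu/2)^2\leq 1/3<1/e$. Otherwise $r=O((k+\ell)/k^2)$, and
\eqref{eq:goal} gives the bound in Theorem~\ref{thm:main}.

Let $u$ be a uniformly random vertex, independent of the $v_i$. We need two facts
about $e(u,A)$. The first identifies its typical value on $\cE$, and is proved at
the end of this section.

\begin{claim}\label{cl:typical}
  We have $\Pr[\cE\text{ and }e(u,A)\neq D]\leq3\sqrt r$.
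\end{claim}

The second concerns the average of $e(u,A)$ over $u$, which is
$M:=\sum_{i=1}^kq(v_i)$.

\begin{claim}\label{cl:mean}
  There is a number $c=c(G,k,\ell)$ such that
  $\E\big[|M-c|\one_{\cE}\big]\leq\sqrt p$.
\end{claim}

\begin{proof}
  The function $h(x,y):=a(x,y)-q(x)-q(y)+p$ has mean zero in either variable when
  the other is fixed. So the terms of
  \[ R:=\sum_{1\leq i<j\leq k}h(v_i,v_j)=X-(k-1)M+\mu \]
  are pairwise orthogonal. For the same reason $h(v_1,v_2)$ is orthogonal to
  $q(v_1)+q(v_2)-p$, whence $\E[h(v_1,v_2)^2]\leq\E[a(v_1,v_2)^2]=p$. It follows
  that $(\E|R|)^2\leq\E[R^2]\leq\binom k2p\leq(k-1)^2p$. With
  $c:=(\ell+\mu)/(k-1)$, we have $|M-c|=|R|/(k-1)$ on $\cE$, and the claim
  follows.
\end{proof}

Now take a second sample $v_1',\dotsc,v_k'$, independent of the first one and of
$u$, and define $A'$, $\cE'$, $D'$, and $M'$ from it in the same way.

\begin{claim}\label{cl:agree}
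  We have $\Pr[\cE\cap\cE'\text{ and }D\neq D']=O(k^{1/2}r^{3/4})$.
\end{claim}

\begin{proof}
  Let $Y:=e(u,A)-e(u,A')$ and $\cB:=\{Y\neq D-D'\}$. By Claim~\ref{cl:typical},
  $\Pr[\cB\cap\cE\cap\cE']\leq6\sqrt r$. Given $u$, the variable $Y$ is the
  difference of two independent binomial variables with parameters $k$ and
  $q(u)$, so $\E[Y^2]\leq2kp$.

  Fix both samples, and write $\E_u$ and $\Pr_u$ for averaging over $u$ alone.
  Then
  \[ M-M'=\E_u[Y]=(D-D')(1-\Pr_u[\cB])+\E_u[Y\one_\cB]. \]
  If the integers $D$ and $D'$ are different, this implies
  \[ 1\leq|M-c|+|M'-c|+\E_u\big[(1+|Y|)\one_\cB\big]. \]
  We integrate this inequality over the event in the claim. By
  Claim~\ref{cl:mean} and Cauchy--Schwarz, the probability of that event is at
  most
  \[
    2\sqrt p+\E\big[(1+|Y|)\one_{\cB\cap\cE\cap\cE'}\big]
    \leq2\sqrt p+\big(1+\sqrt{2kp}\big)\big(6\sqrt r\big)^{1/2}.
  \]
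  This is $O(k^{1/2}r^{3/4})$ because $p\leq r$ and $kr\geq1$.
\end{proof}

Since the two samples are independent, Claim~\ref{cl:agree} and
Proposition~\ref{prop:degree} give
\[
  \Pr[\cE]^2=\sum_{d\geq0}\Pr[\cE\text{ and }D=d]^2+O(k^{1/2}r^{3/4})
  \leq(1/e+p)\Pr[\cE]+O(k^{1/2}r^{3/4}).
\]
We may assume that $\Pr[\cE]\geq1/e$. Dividing by $\Pr[\cE]$ and using
$p\leq\sqrt r\leq k^{1/2}r^{3/4}$, we obtain \eqref{eq:goal}. The theorem is thus
reduced to Claim~\ref{cl:typical}.

\subsection{Proof of Claim~\ref{cl:typical}}\label{sec:swap}

Let $w_1,\dotsc,w_k$ be independent uniformly random vertices, independent of the
$v_i$, with $w_k=u$. Let $X_i$ be the value of $X$ after $v_i$ is replaced by
$w_i$, and put $s_i:=\sgn(X-X_i)$, where $\sgn0=0$. As $\sgn$ is nondecreasing
and vanishes only at $0$,
\begin{equation}\label{eq:pointwise}
  \one_{\{X=\ell\neq X_i\}}+\one_{\{X_i=\ell\neq X\}}
  \leq\sgn(X-\ell)s_i-\sgn(X_i-\ell)s_i.
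\end{equation}
Swapping $v_i$ and $w_i$ preserves the joint distribution of the vertices,
interchanges $X$ and $X_i$, and negates $s_i$. Taking expectations in
\eqref{eq:pointwise} therefore gives
$\Pr[X=\ell\neq X_i]\leq\E[\sgn(X-\ell)s_i]$. The left side does not depend on
$i$, so averaging over $i$ and applying Cauchy--Schwarz yields
\begin{equation}\label{eq:signs}
  \Pr[X=\ell\neq X_k]\leq\E\Big|\frac1k\sum_{i=1}^ks_i\Big|
  \leq\Big(\frac1k+\big|\E[s_1s_2]\big|\Big)^{1/2}.
\end{equation}

Consider the event that no edge joins $\{v_1,w_1\}$ to $\{v_2,w_2\}$. Swapping
$v_1$ and $w_1$ preserves this event, and on it the swap negates $s_1$ without
changing $X-X_2=\sum_{j\neq2}(a(v_2,v_j)-a(w_2,v_j))$. So the event contributes
nothing to $\E[s_1s_2]$. Its complement has probability at most $4p$, and hence
\eqref{eq:signs} is at most $2\sqrt r$.

Finally, $X-X_k=D-e(u,A_{k-1})$. Thus $e(u,A)\neq D$ implies that $X\neq X_k$ or
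that $uv_k$ is an edge, and the probability in the claim is at most
$2\sqrt r+p\leq3\sqrt r$. \qed

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

To cover every $\ell$, we replace the use of Chebyshev's inequality by the next
lemma. It is a weak version of the main result of~\cite{KST}, whose sharp form is
due to Kwan and Sauermann~\cite{KS}.

\begin{lemma}\label{lem:dense}
  If $0<p\leq1/2$, then $\Pr[\cE]=O((kp)^{-1/4})$.
\end{lemma}

This implies Theorem~\ref{thm:all}. Indeed, $\Pr[X_{G,k}=\ell]$ is unchanged if we
replace $G$ by its complement and $\ell$ by $\binom k2-\ell$, so we may assume
that $p\leq1/2$. If $\Pr[\cE]>1/e$, then the lemma forces $p=O(1/k)$, and
\eqref{eq:goal} gives $\Pr[\cE]\leq1/e+O(k^{-1/4})$.

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
  We keep the notation of Section~\ref{sec:swap}. Let $\rho(x,y)$ be the
  proportion of vertices $z$ with $a(x,z)\neq a(y,z)$, and note that $\rho$
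  satisfies the triangle inequality. Put $\rho_i:=\rho(v_i,w_i)$ and
  $\sigma:=\E[\rho_i]$. Changing one argument of $a$ at a time, we see that
  \[ p\leq2p(1-p)=\E|a(v_1,v_2)-a(w_1,w_2)|\leq2\sigma. \]
  So it is enough to show that $\Pr[\cE]=O((k\sigma)^{-1/4})$, and we may assume
  that $k\sigma\geq1$.

  Let $Z:=\sum_{j=3}^k(a(v_2,v_j)-a(w_2,v_j))$, let $\cF:=\{|Z|\leq1\}$, and let
  $\eta:=\E[\rho_2\one_\cF]$. Since $X-X_2$ differs from $Z$ by at most $1$, we
  have $s_2=\sgn Z\neq0$ outside $\cF$. Swapping $v_1$ and $w_1$ thus preserves
  $\cF$ and negates $\rho_1s_1\rho_2s_2$ outside $\cF$, which shows that
  \[ \big|\E[\rho_1s_1\rho_2s_2]\big|\leq\E[\rho_1\rho_2\one_\cF]=\sigma\eta. \]
  The weight $\rho_i\in[0,1]$ is symmetric in $v_i$ and $w_i$, so we can multiply
  \eqref{eq:pointwise} by it and repeat the derivation of \eqref{eq:signs}. This
  gives
  \[
    \E\big[\rho_2\one_{\{X=\ell\neq X_2\}}\big]
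    \leq\E\Big|\frac1k\sum_{i=1}^k\rho_is_i\Big|\leq\sqrt{\sigma/k+\sigma\eta}.
  \]
  For each fixed vertex $x$, we have
  $\sigma\leq\E[\rho(v_2,x)+\rho(x,w_2)]=2\E[\rho(x,w_2)]$. As $w_2$ is
  independent of the sample, and as $X=X_2$ implies $\cF$, we conclude that
  \begin{equation}\label{eq:weighted}
    \frac\sigma2\,\Pr[\cE]\leq\E[\rho_2\one_\cE]
    \leq\eta+\sqrt{\sigma/k+\sigma\eta}.
  \end{equation}

  To estimate $\eta$, fix $v_2$ and $w_2$ with $\rho_2>0$. The number $N$ of
  nonzero terms in $Z$ is binomial with parameters $k-2$ and $\rho_2$, so the mean
  of $1/(N+1)$ is at most $1/((k-1)\rho_2)$. Given $N$, these terms are
  independent signs, each positive with the same probability $\theta$, and so
  $\cF$ has conditional probability
  \[
    \binom{N}{\lfloor N/2\rfloor}\big(\theta(1-\theta)\big)^{\lfloor N/2\rfloor}
    \leq\binom{N}{\lfloor N/2\rfloor}2^{1-N}\leq\frac2{\sqrt{N+1}}.
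  \]
  Using Cauchy--Schwarz first over $N$ and then over $v_2$ and $w_2$, we get
  \[ \eta\leq2\,\E\sqrt{\rho_2/(k-1)}\leq2\sqrt{\sigma/(k-1)}. \]
  Hence $\eta/\sigma=O((k\sigma)^{-1/2})$, and \eqref{eq:weighted} gives
  $\Pr[\cE]=O((k\sigma)^{-1/4})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHKT}
N.~Alon, D.~Hefetz, M.~Krivelevich, and M.~Tyomkyn.
Edge-statistics on large graphs.
\emph{Combin. Probab. Comput.}, 29:163--189, 2020.

\bibitem{DRST}
I.~Diakonikolas, P.~Raghavendra, R.~A. Servedio, and L.-Y. Tan.
Average sensitivity and noise sensitivity of polynomial threshold functions.
\emph{SIAM J. Comput.}, 43, 2014. arXiv:0909.5011.

\bibitem{FKS}
J.~Fox, M.~Kwan, and L.~Sauermann.
Combinatorial anti-concentration inequalities, with applications.
\emph{Math. Proc. Cambridge Philos. Soc.}, 171, 2021. arXiv:1905.12142.

\bibitem{FS}
J.~Fox and L.~Sauermann.
A completion of the proof of the edge-statistics conjecture.
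\emph{Adv. Comb.}, Paper No.~4, 52~pp., 2020.

\bibitem{GK}
A.~Grebennikov and M.~Kwan.
Edge-statistics beyond $1/e$.
arXiv:2510.24691, 2025.

\bibitem{HKM}
P.~Harsha, A.~Klivans, and R.~Meka.
Bounding the sensitivity of polynomial threshold functions.
\emph{Theory Comput.}, 10, 2014. arXiv:0909.5175.

\bibitem{Hoe}
W.~Hoeffding.
A class of statistics with asymptotically normal distribution.
\emph{Ann. Math. Statist.}, 19:293--325, 1948.

\bibitem{JKMT}
V.~Jain, M.~Kwan, D.~Mubayi, and T.~Tran.
The edge-statistics conjecture for hypergraphs.
\emph{Int. Math. Res. Not.}, 2025(18):rnaf273, 2025.

\bibitem{KMW}
H.~W. Kim, C.~Maldonado, and J.~Wellens.
On graphs and the Gotsman--Linial conjecture for $d=2$.
arXiv:1709.06650, 2017.

\bibitem{KS}
M.~Kwan and L.~Sauermann.
Resolution of the quadratic Littlewood--Offord problem.
arXiv:2312.13826, 2023.

\bibitem{KST}
M.~Kwan, B.~Sudakov, and T.~Tran.
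Anticoncentration for subgraph statistics.
\emph{J. Lond. Math. Soc.}, 99, 2019. arXiv:1807.05202.

\bibitem{MMNT}
A.~Martinsson, F.~Mousset, A.~Noever, and M.~Truji\'c.
The edge-statistics conjecture for $\ell\ll k^{6/5}$.
\emph{Israel J. Math.}, 234, 2019. arXiv:1809.02576.

\end{thebibliography}

\end{document}
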